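# Extension operations without free monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sattler proved that, under van Kampen hypotheses, a functorial way of extending structured maps along the generators of an algebraic weak factorization system induces one along all its left maps. The known proofs construct free monads in categories that need not be cocomplete and show that this construction is functorial. We give a direct proof, in the same generality, using a transfinite sequence of pushouts and the retract argument.

## 1. Introduction

Let $(L,R)$ be the algebraic weak factorization system generated by a small category $\mathcal I$ of arrows, and let $\mathcal F$ be a category of structured maps, such as fibrations. The main theorem of Sattler [S, §5.2] says that, under suitable gluing hypotheses, functorial extension of objects of $\mathcal F$ along $\mathcal I$ implies functorial extension along all left maps.

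**Previous proofs.** For a set of generators, and without functoriality, one can argue cell by cell [S, §1]. For a category of generators, fillers must be coherent. Garner's small object argument [G] achieves this with coequalizers, along which objects of $\mathcal F$ cannot in general be glued. We know of two treatments of this difficulty.

- Sattler [S] reworks Kelly's reduction of pointed to well-pointed endofunctors [K] without cocompleteness, and proves that the resulting free monad is functorial in the ambient category. He then rebuilds the three stages of Garner's argument and transports extension operations through each. The last stage compares $R$ with a second free monad built from $\mathcal F$.
- Cavallo and Sattler [CS, §4.3] derive an extension theorem for Grothendieck fibrations from a general double-categorical saturation principle. That principle also rests on the functoriality of the free monad construction.

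Free algebras also have short constructions by algebraic chains [KR, B, vdB]. These use quotients in a cocomplete category, which the present hypotheses do not supply.

**What is new.** Our contribution is a simpler proof. To extend an object $x$ along a left map $f\colon X\to Y$, it suffices to find, functorially, *some* factorization $X\to Z\to Y$ such that $x$ extends to $Z$ and $Z\to Y$ has coherent fillers. Lifting gives a map $Y\to Z$, and we pull back. The extension to $Z$ needs no universal property, and the sequence that builds it need not converge.

The proof therefore dispenses with:

- free monads, their functoriality, and the transfer of properties to them;
- the reduction to well-pointed endofunctors;
- the three stages of Garner's construction and the monoidal structures on factorizations;
- the cube lemma for adhesive maps;
- double categories.

No result of [S] or [CS] is used. We also show that an implicit convention in the original statement is necessary (§4.3), and give an example covered by our proof in which the second free monad does not exist (§4.4).

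**Credit.** Working in a category built from $\mathcal F$ is Sattler's idea, and Lemma 1 and Step 1 below adapt gluing arguments of his. Equations (3) are a variant of the algebraic chain equations of Koubek–Reiterman and Bourke. Attaching along a pushout corner map occurs in Kelly's construction as analysed in [S]. The colimit in Lemma 2 is a relative latching object in the sense of Reedy. Step 4 is Quillen's retract argument.

## 2. The theorem

Let $\mathcal E$ be a category with pullbacks, $\mathcal M$ a class of its maps, and $\kappa$ an infinite regular cardinal. (Pullbacks are also assumed in [S], where the codomain functor is a fibration.) Let $u\colon\mathcal I\to\mathcal E^\to$ be a functor with $\mathcal I$ small, and write $u_i\colon A_i\to B_i$. We choose colimits and cartesian lifts whenever they exist.

Write $\mathcal E^\to_{\rm cart}$ for the category of arrows and pullback squares, and $\mathcal M_{\rm cart}$ for its full subcategory on $\mathcal M$. Let $\overline{\mathcal M}$ be the class of morphisms of $\mathcal E^\to$ with both components in $\mathcal M$.

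A colimit in $\mathcal E$ is *van Kampen* if the following holds. Given a cartesian natural transformation into its diagram and a compatible cocone on the source diagram, that cocone is a colimit exactly when the squares formed by the legs of the two cocones are pullbacks. Van Kampen colimits pull back to van Kampen colimits.

### Left maps

A *lifting problem* for an arrow $p$ is a square $h=(h_0,h_1)\colon u_i\to p$. These form a category $\mathcal I/p$. Put
$$Dp=\operatorname*{colim}_{h\colon u_i\to p}u_i ,$$
so that $D=\operatorname{Lan}_u u$.

An *$\mathcal I$-fibration* is an arrow with a chosen diagonal filler $\varphi(h)$ for every lifting problem, such that $\varphi(h\circ u_\theta)=\varphi(h)\circ B_\theta$ for morphisms $\theta$ of $\mathcal I$. Morphisms of $\mathcal I$-fibrations are squares preserving the fillers.

The system generated by $\mathcal I$ factors $f\colon X\to Y$ functorially as
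$$X\xrightarrow{Lf}Kf\xrightarrow{Rf}Y.$$
We use only its defining property that $Rf$ is the free $\mathcal I$-fibration on $f$, with unit $(Lf,1_Y)$. For completeness, §4.1 proves that this factorization exists.

The category $\operatorname{coalg}(L)$ of left maps consists of arrows $f$ with a map $\sigma\colon Y\to Kf$ such that $\sigma f=Lf$ and $Rf\circ\sigma=1$. Its morphisms are squares commuting with the maps $\sigma$.

### Extension operations

Let $v\colon\mathcal F\to\mathcal E^\to$ be a functor, and put $P=\operatorname{cod}\circ v$. An object or map of $\mathcal F$ lies *above* its image under $P$. Call a map of $\mathcal F$ **exact** if $v$ sends it to a pullback square. The exact maps form a wide subcategory $\mathcal F_{\rm cart}$. An **embedding** is an exact map above a map in $\mathcal M$.

For $w\colon\mathcal A\to\mathcal E^\to$, let $\mathcal F\times_{\mathcal E}\mathcal A$ be the pullback of $P$ and $\operatorname{dom}\circ w$. An *extension operation of $\mathcal F$ along $\mathcal A$* is a functor $e\colon\mathcal F\times_{\mathcal E}\mathcal A\to\mathcal F$ with a natural transformation
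$$\eta\colon x\to e(x,a)$$
lying above $w$, such that:

- every component of $\eta$ is exact;
- $e(g,\theta)$ is exact whenever $g$ is exact and $w(\theta)$ is a pullback square.

### Hypotheses

These are the adequacy conditions of [S, §§4–5].

- **(E1)** $\mathcal M$ is stable under pullback.
- **(E2)** $\mathcal M$ contains the identities and is closed under composition. Continuous chains of $\mathcal M$-maps of limit length at most $\kappa$ have van Kampen colimits. The legs are in $\mathcal M$, and a cocone of $\mathcal M$-maps induces an $\mathcal M$-map.
- **(E3)** Pushouts along $\mathcal M$-maps exist and are van Kampen, and $\mathcal M$ is stable under pushout.
- **(E4)** If $U\to W$ and $V\to W$ are in $\mathcal M$, so is $U\sqcup_{U\times_WV}V\to W$.
- **(I1)** Each $\mathcal E(A_i,-)$ preserves $\kappa$-filtered colimits.
- **(I2)** $u$ factors through $\mathcal M_{\rm cart}$.
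- **(I3)** $\mathcal M_{\rm cart}$ has colimits of each shape $\mathcal I/p$, and its inclusion into $\mathcal E^\to$ preserves them.
- **(I4)** $D$ preserves $\overline{\mathcal M}$.
- **(I5)** The colimit defining $Dp$ is van Kampen in domain and codomain.
- **(F1)** $P$ is a Grothendieck fibration, and its cartesian maps are exact.
- **(F2)** $\mathcal F_{\rm cart}\to\mathcal E^\to_{\rm cart}$ lifts pushouts along $\overline{\mathcal M}$-maps, colimits of continuous chains of $\overline{\mathcal M}$-maps of limit length at most $\kappa$, and van Kampen colimits of shape $\mathcal I/p$.

In (F2), the lifted colimits are understood to remain colimits in $\mathcal F$. This is how they are used in [S, §5.2], where they supply colimits in $\mathcal F\times_{\mathcal E}\mathcal E^\to$. In §4.3 we show that the statement is false without this convention, and prove the version that holds without it.

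> **Theorem (Sattler).** Under these hypotheses, an extension operation of $\mathcal F$ along $\mathcal I$ induces an extension operation of $\mathcal F$ along $\operatorname{coalg}(L)$.

## 3. Proof

### Unpacking the hypotheses

Pullback pasting gives *cancellation*: if $g$ and $gg'$ are exact, so is $g'$.

Applying (I3) to diagrams of identity arrows and taking codomains shows that $\mathcal E$ has colimits of shape $\mathcal I/p$. By (I2) and (I3),
$$Dp\in\mathcal M\ \text{ for every }p,\qquad D\text{ sends every square to a pullback square.}\tag{1}$$

Call a colimit of a diagram of exact maps **good** if it is a colimit in both $\mathcal F$ and $\mathcal F_{\rm cart}$ and is preserved by $P$. Its legs are then exact. Any cocone induces a unique map out of it, and this map is exact if the legs of that cocone are.

**Lemma 1.** *The following diagrams of exact maps have good colimits.*

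*(a) A span with one leg an embedding. The pushout of that leg is an embedding.*

*(b) A nonempty chain of embeddings of length at most $\kappa$, not necessarily continuous. The legs are embeddings, a cocone of embeddings induces an embedding, and the underlying colimit in $\mathcal E$ is stable under pullback.*

*(c) A diagram of shape $\mathcal I/p$ above $h\mapsto A_i$ or above $h\mapsto B_i$.*

*Proof.* Call the diagram $G$. In (b), suppose first that the length is a limit and that each limit stage is a good colimit of its predecessors.

The diagram $PG$ has a van Kampen colimit by (E3), (E2) or (I5). The diagram $\operatorname{dom}vG$ also has a colimit, by (E1)–(E3) in cases (a) and (b), and because of its shape in case (c). By the van Kampen property, the resulting colimit of $vG$ in $\mathcal E^\to$ has pullback squares as legs.

It is also a colimit in $\mathcal E^\to_{\rm cart}$. Indeed, a cocone of pullback squares to an arrow $W'\to W$ exhibits $\operatorname{dom}vG$ as $PG\times_WW'$, whose colimit is $(\operatorname{colim}PG)\times_WW'$. By (F2) it lifts to a good colimit. The additional assertions follow from (E2) and (E3).

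Now take an arbitrary chain in (b). If it has a last term, that term is the colimit. Otherwise, recursively insert before each limit stage the good colimit of all preceding terms. By the case just treated, all new transition maps are embeddings. The enlarged chain has the same length, falls under that case, and contains the original chain cofinally. ∎

Fix an extension operation $(e,\eta)$ along $\mathcal I$.

An object *over $Y$* is an object $z\in\mathcal F$ with a map $p_z\colon Pz\to Y$. A map $g\colon z\to z'$ is *over $k\colon Y\to Y'$* if $p_{z'}\circ Pg=k\circ p_z$, and *over $Y$* if $k=1_Y$. A good colimit of a diagram over $Y$ is again over $Y$.

### Step 1. Extend along all lifting problems at once

Let $z$ be over $Y$. For $h\colon u_i\to p_z$, let $h^*z\to z$ be the cartesian lift of $h_0$. The diagram $h\mapsto h^*z$ consists of exact maps, by cancellation. So does $h\mapsto e(h^*z,i)$, by (I2). Lemma 1(c) gives good colimits
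$$Sz=\operatorname*{colim}_h h^*z,\qquad Tz=\operatorname*{colim}_h e(h^*z,i).$$
The cartesian lifts and $\eta$ induce exact maps
$$z\xleftarrow{\ \varepsilon\ }Sz\xrightarrow{\ d\ }Tz .$$
Since $Pd=Dp_z$, the map $d$ is an embedding by (1).

Write $b_h\colon B_i\to PTz$ for the colimit legs. Setting $p_{Tz}\,b_h=h_1$ and $p_{Sz}=p_z\,P\varepsilon$ makes this a span over $Y$.

A map $g\colon z\to z'$ over $k$ sends a problem $h$ to the problem $gh=(Pg\circ h_0,\;k\circ h_1)$. It induces maps $h^*z\to(gh)^*z'$, natural in $h$. Applying $e$ and taking colimits gives maps $Sg$ and $Tg$ over $k$, with
$$(PSg,PTg)=D(Pg,k),\qquad\text{in particular}\qquad PTg\circ b_h=b_{gh}.\tag{2}$$
Thus $S$ and $T$ are functors, and $\varepsilon$ and $d$ are natural.

If $g$ is exact, the maps $h^*z\to(gh)^*z'$ are exact by cancellation, so $Sg$ and $Tg$ are exact. By (2) and (I4), $S$ and $T$ also preserve embeddings over $Y$.

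### Step 2. Attach the extensions, keeping those already attached

We will attach $Tz$ to $z$ along $Sz$ together with everything attached earlier. The next lemma makes this a pushout along an embedding.

**Lemma 2.** *Let $(z_\beta)_{\beta\le\alpha}$ be a chain of embeddings over $Y$, with $\alpha<\kappa$. The ladder*
$$\begin{array}{ccccccc}
Sz_0&\to&Sz_1&\to\cdots\to&Sz_\beta&\to\cdots\to&Sz_\alpha\\
\downarrow&&\downarrow&&\downarrow&&\\
Tz_0&\to&Tz_1&\to\cdots\to&Tz_\beta&\to\cdots\phantom{\to}&
\end{array}$$
*whose lower row is indexed by $\beta<\alpha$ has a good colimit $q_\alpha$. The canonical map $q_\alpha\to Tz_\alpha$ is an embedding.*

*Proof.* For $\alpha=0$, the map is $d$. Otherwise, let $S_{<\alpha}$ and $T_{<\alpha}$ be the good colimits of the two rows restricted to $\beta<\alpha$. Consider the square of exact maps
$$\begin{array}{ccc}
S_{<\alpha}&\to&Sz_\alpha\\
\downarrow&&\downarrow\\
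T_{<\alpha}&\to&Tz_\alpha .
\end{array}$$
The right map is the embedding $d$, and the horizontal maps are embeddings by Lemma 1(b). The good pushout $q_\alpha=T_{<\alpha}\sqcup_{S_{<\alpha}}Sz_\alpha$ therefore exists, and it is a good colimit of the ladder.

By (1) and (2), $PSz_\beta$ is the pullback of $PTz_\beta\to PTz_\alpha$ along $PSz_\alpha\to PTz_\alpha$. The colimit $PT_{<\alpha}$ is stable under pullback, so $P$ sends the displayed square to a pullback. By (E4), the exact map $q_\alpha\to Tz_\alpha$ lies above an $\mathcal M$-map. ∎

Given $x$ over $Y$, we construct a chain of embeddings $(z_\alpha)_{\alpha\le\kappa}$ with $z_0=x$, and exact maps $t_\alpha\colon Tz_\alpha\to z_{\alpha+1}$ for $\alpha<\kappa$, all over $Y$. Writing $j$ for every transition map of the chain, we require
$$t_\alpha\,d=j\,\varepsilon,\qquad t_\alpha\circ Tj=j\,t_\beta\quad(\beta<\alpha).\tag{3}$$

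At a limit ordinal, take the good colimit. Now suppose we have $z_\beta$ for $\beta\le\alpha$ and $t_\beta$ for $\beta<\alpha$. By naturality of $\varepsilon$ and the earlier instances of (3), the maps
$$j\varepsilon\colon Sz_\beta\to z_\alpha\quad(\beta\le\alpha),\qquad jt_\beta\colon Tz_\beta\to z_\alpha\quad(\beta<\alpha)$$
form a cocone on the ladder. They induce an exact map $q_\alpha\to z_\alpha$. By Lemmas 2 and 1(a), we can form the good pushout
$$\begin{array}{ccc}
q_\alpha&\longrightarrow&z_\alpha\\
\downarrow&&\ \downarrow{\scriptstyle j}\\
Tz_\alpha&\xrightarrow{\ t_\alpha\ }&z_{\alpha+1},
\end{array}$$
and $j$ is an embedding. Commutativity of this square is precisely (3).

*Functoriality.* Let $g\colon x\to x'$ be over $k$. We claim that there are unique maps $g_\alpha\colon z_\alpha\to z'_\alpha$ over $k$ with
$$g_0=g,\qquad g_\alpha\,j=j\,g_\beta\quad(\beta<\alpha),\qquad g_{\alpha+1}\,t_\alpha=t'_\alpha\circ Tg_\alpha .\tag{4}$$
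At limits this is the universal property of the colimit. At successors we need $t'_\alpha\circ Tg_\alpha$ and $jg_\alpha$ to agree on $q_\alpha$. On $Sz_\alpha$ and on $Tz_\beta$, respectively,
$$t'_\alpha\,Tg_\alpha\,d=t'_\alpha\,d\,Sg_\alpha=j\,\varepsilon\,Sg_\alpha=j\,g_\alpha\,\varepsilon,$$
$$t'_\alpha\,Tg_\alpha\,Tj=t'_\alpha\,Tj\,Tg_\beta=j\,t'_\beta\,Tg_\beta=j\,g_\alpha\,j\,t_\beta .$$
This proves the claim. By uniqueness, $g\mapsto g_\alpha$ preserves identities and composition. If $g$ is exact, then by induction so is every $g_\alpha$, because the colimits are good.

### Step 3. Read off coherent fillers

Write $p_\alpha=p_{z_\alpha}$. For $\alpha<\kappa$ and $h\colon u_i\to p_\alpha$, put
$$\varphi_\alpha(h)=P(j\,t_\alpha)\circ b_h\colon\ B_i\to Pz_\kappa .$$
This fills the problem $jh\colon u_i\to p_\kappa$. The upper triangle commutes by the first equation of (3), and the lower one because $jt_\alpha$ is over $Y$. Moreover,
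$$\varphi_\alpha(h\circ u_\theta)=\varphi_\alpha(h)\circ B_\theta,\qquad \varphi_\gamma(jh)=\varphi_\alpha(h)\quad(\alpha<\gamma<\kappa).$$
The first identity holds because the $b_h$ form a cocone. The second follows from (2) and the second equation of (3).

By (I1), the set of problems $u_i\to p_\kappa$ is the colimit over $\alpha<\kappa$ of the sets of problems $u_i\to p_\alpha$. Hence the $\varphi_\alpha$ assemble into an $\mathcal I$-fibration structure on $p_\kappa$.

For $g\colon x\to x'$ over $k$, equations (2) and (4) give $Pg_\kappa\circ\varphi_\alpha(h)=\varphi'_\alpha(g_\alpha h)$. So $(Pg_\kappa,k)$ is a morphism of $\mathcal I$-fibrations.

### Step 4. Lift and pull back

Let $c=(f\colon X\to Y,\sigma)$ be a left map, and let $x$ lie above $X$. Regard $x$ as over $Y$ via $f$, and construct $j\colon x\to z_\kappa$.

By Step 3, the square $(Pj,1_Y)\colon f\to p_\kappa$ extends uniquely along the unit to a morphism of $\mathcal I$-fibrations $(r,1_Y)\colon Rf\to p_\kappa$. Put $s=r\sigma\colon Y\to Pz_\kappa$. Then $sf=r\circ Lf=Pj$. Define
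$$\bar e(x,c)=s^*z_\kappa ,$$
with cartesian map $\pi\colon s^*z_\kappa\to z_\kappa$. There is a unique map $\bar\eta\colon x\to\bar e(x,c)$ above $f$ with $\pi\bar\eta=j$. It is exact by cancellation.

A morphism $(x,c)\to(x',c')$ consists of a map $g\colon x\to x'$ and a morphism of left maps $\theta=(Pg,k)$. The two morphisms of $\mathcal I$-fibrations
$$(Pg_\kappa,k)\circ(r,1),\qquad (r',1)\circ R\theta$$
from $Rf$ to $p'_\kappa$ agree on the unit, since $g_\kappa j=jg$. So they are equal. Together with $K\theta\circ\sigma=\sigma'k$, this gives
$$Pg_\kappa\circ s=s'\circ k .$$
Define $\bar e(g,\theta)$ to be the unique map above $k$ with
$$\pi'\circ\bar e(g,\theta)=g_\kappa\circ\pi .$$
Uniqueness of factorizations through cartesian maps shows that $\bar e$ is a functor and that $\bar\eta$ is natural. If $g$ is exact, so is $g_\kappa$, and hence so is $\bar e(g,\theta)$ by cancellation.

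Thus $(\bar e,\bar\eta)$ is an extension operation of $\mathcal F$ along $\operatorname{coalg}(L)$. This proves the theorem. ∎

## 4. Complements

### 4.1. The factorization exists

Run Steps 1–3 with $P$ the identity of $\mathcal E$, every map exact, and $e(A_i,i)=B_i$. The required colimits exist by (E2), (E3) and (I3). This factors any $f\colon X\to Y$ through an $\mathcal I$-fibration $p_\kappa$. We check that $p_\kappa$ is free on $f$.

Let $(g,k)$ be a square from $f$ to an $\mathcal I$-fibration $W\to Y'$. The fillers of the latter assemble into a map $\tau\colon TW\to W$ over $Y'$ with $\tau d=\varepsilon$. A map $z_\kappa\to W$ over $k$, with restrictions $g_\alpha$, preserves fillers exactly when
$$g_{\alpha+1}t_\alpha=\tau\circ Tg_\alpha\qquad\text{for all }\alpha<\kappa.$$
The constant chain at $W$ with the maps $\tau$ satisfies (3), which is all that the proof of (4) used about its target. So exactly one such map extends $g$.

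This constructs the factorization $(L,R)$, and hence the category $\operatorname{coalg}(L)$. The comultiplication of $L$ plays no role in the theorem.

### 4.2. Agreement on generators

The canonical left map structure on $u_i$ is the chosen filler of the unit $u_i\to Ru_i$. Since $r$ preserves fillers, Step 4 gives $s=\varphi_0(1_{u_i})$ in this case. The exact map $e(x,i)\to Tx\to z_\kappa$ therefore lies above $s$.

It induces an exact map $e(x,i)\to\bar e(x,u_i)$ under $x$ and above $1_{B_i}$, which $v$ sends to an isomorphism. So on generators we recover the given extension squares up to isomorphism.

### 4.3. The convention in (F2)

Suppose that lifted colimits are only required to be colimits in $\mathcal F_{\rm cart}$. Then $\mathcal F_{\rm cart}$ itself satisfies (F1), by cancellation, and satisfies (F2) with our convention. The given operation restricts to it by (I2).

The theorem applied to $\mathcal F_{\rm cart}$ therefore extends every object of $\mathcal F$ along every left map, functorially in exact maps of $\mathcal F$ and in all morphisms of left maps. Functoriality in non-exact maps can fail, as the following example shows.

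Take $\mathcal E=\mathbf{Set}$, with $\mathcal M$ the injections, $\kappa=\omega$, and the single generator $\varnothing\to1$. Then $D(X\to Y)=(\varnothing\to Y)$, conditions (E1)–(E4) and (I1)–(I5) hold, and $Lf$ is the inclusion $X\to X+Y$.

Let $\mathcal F\subseteq\mathbf{Set}^\to$ be the wide subcategory of squares whose maps on fibres are either all bijections or all non-surjective injections. Condition (F1) holds. The weaker form of (F2) holds because $\mathcal F_{\rm cart}=\mathbf{Set}^\to_{\rm cart}$. The only object above $\varnothing$ is $o=1_\varnothing$, and sending it to $\varnothing\to1$ is an extension operation along the generator.

Suppose $\bar e$ were an extension operation along $\operatorname{coalg}(L)$. The inclusion
$$c_0=(\varnothing\to\{1\})\ \longrightarrow\ c=(\{0\}\to\{0,1\})$$
is a pullback square and a morphism of left maps. Let $g$ be the map in $\mathcal F$ from $x=(\varnothing\to\{0\})$ to $x'=1_{\{0\}}$. In
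$$\bar e(o,c_0)\longrightarrow\bar e(x,c)\xrightarrow{\ \bar e(g,1)\ }\bar e(x',c),$$
the first map and the composite are exact. Hence $\bar e(g,1)$ is bijective on the fibre over $1$. On the fibre over $0$ it is isomorphic to $g$, so it is not surjective. This contradicts the definition of $\mathcal F$.

### 4.4. Free algebras in $\mathcal F$ need not exist

Keep $\mathcal E$, $\mathcal M$ and the generator from §4.3. Let $\mathcal F=\mathbf{Set}^\to\times\mathbf{Set}$, with $v$ the first projection. All the hypotheses hold. With $\wp$ the covariant power set functor, define
$$e(o,N)=(\varnothing\to1,\ N+\wp N),$$
where $\eta$ includes $N$ as the first summand.

An object $z$ over $Y=1$ has exactly one lifting problem. If its second component is $N$, then the second component of an algebra structure $Tz\to z$ extending $\varepsilon$ amounts to a map $\wp N\to N$. A free algebra on $(o,\varnothing)$ would give an initial $\wp$-algebra, which is impossible by Lambek's lemma and Cantor's theorem.

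So when $v$ does not reflect isomorphisms, the free monad lifting $R$ need not exist. The proof in §3 applies unchanged, because it uses compactness only to produce fillers in $\mathcal E$.
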